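\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\title[Very ampleness of parabolic theta bundles]{Very ampleness of theta bundles on moduli spaces of parabolic bundles with complete flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
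\begin{abstract}
Consider a moduli space of parabolic bundles with complete flags, generic weights and fixed determinant on a curve of genus at least two. We prove that every ample line bundle on it is very ample, in every rank. More generally, in any genus, a theta bundle whose level exceeds the rank defines an injective morphism which embeds the stable locus. This bound on the level is sharp. The square of a theta bundle always embeds the whole moduli space, including its singular points.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Lefschetz, the square of the theta bundle of a Jacobian is globally generated and its cube is very ample. Finding the corresponding exponents in higher rank is a basic problem about moduli of bundles on a curve. In rank two, optimal embedding theorems are due to Brivio--Verra \cite{BV96,BV99} and van Geemen--Izadi \cite{vGI01}. In general the theta system has base points \cite{Ray82}. Building on Faltings' construction \cite{Fal93}, Popa--Roth \cite{PR03} gave a bound for global generation which is quadratic in the rank $r$. Esteves--Popa \cite{EP04} proved very ampleness from the exponent $r^2+r$ on, for coprime rank and degree. Linear bounds for global generation appear in the recent preprint \cite{Lin26}.

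For parabolic bundles, theta functions were constructed by Pauly in rank two \cite{Pau98} and by Gavioli in every rank \cite{Gav04}. Gavioli obtained global generation for exponents of order $r^2/4$. Damiolini--Hoskins--Makarova--Taams \cite{DHMT24} gave effective exponents on stacky curves, both for global generation and for finiteness of the resulting morphism.

We solve the effective very ampleness problem for complete flags and generic weights: the first power is already very ample. This applies to every rank and every curve.

Let $C$ be a smooth connected complex projective curve of genus $g\geq0$, and let $D\subset C$ be a nonempty finite set. Fix a rank $r\geq1$, a degree $d$, a level $m$, and integers
\[
 0\leq a_1(x)<\cdots<a_r(x)<m\qquad(x\in D)
\]
such that
\begin{equation}\label{eq:descent}
 md+\sum_{x,i}a_i(x)\equiv0\pmod r.
\end{equation}
Let $U$ be the moduli space of semistable parabolic bundles of rank $r$ and degree $d$, with complete flags and weights $a_i(x)/m$ \cite{MS80}. Let $N\subset U$ be a fiber of the determinant map. We assume that these spaces are nonempty. Write $\mathcal Q_{x,i}$ for the rank $i$ quotient of the universal bundle $\mathcal E$ given by the flag at $x$. Condition \eqref{eq:descent} ensures that
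\begin{equation}\label{eq:theta}
 \Theta=(\det R\Gamma(\mathcal E))^{-m}\otimes
 \bigotimes_{x\in D}\bigotimes_{i=1}^{r-1}
 (\det\mathcal Q_{x,i})^{a_{i+1}(x)-a_i(x)}
\end{equation}
descends to $N$. This is the parabolic theta bundle of \cite{Pau96}. It extends to line bundles $\Theta_\delta$ on $U$, indexed by line bundles $\delta$ on $C$ of a suitable degree; see Section~\ref{sec:moduli}.

\begin{theorem}\label{thm:main}
Assume $m>r$.
\begin{enumerate}
\item The bundle $\Theta$ is globally generated. The morphism it defines on $N$ is injective, and is an immersion at every stable point. In particular, $\Theta$ is very ample if all semistable bundles are stable.
\item Suppose that, at some $x\in D$, no two of the integers $a_i(x)$ are consecutive modulo $m$. Then $\Theta$ is very ample on all of $N$.
\item Every $\Theta_\delta$ is globally generated on $U$. If $m>2r$, then \textup{(i)} and \textup{(ii)} also hold for $(U,\Theta_\delta)$.
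\end{enumerate}
\end{theorem}

The inequality $m\geq r$ is automatic. Thus the theorem excludes only the case $m=r$, where $a_i(x)=i-1$ at every point. This exception is necessary. For $m=r=2$ and six points of $\Pp^1$, the system $|\Theta|$ presents $N$ as a double cover of $\Pp^3$; see \cite{Kum00}.

Passing to $\Theta^k$ multiplies $m$ and all $a_i(x)$ by $k$. Hence $\Theta^k$ is very ample on $N$ for every $k\geq2$, even if $m=r$. On $U$, the bundle $\Theta_\delta^k$ is globally generated for $k\geq2$ and very ample for $k\geq3$. These are the exponents of Lefschetz.

\begin{theorem}\label{thm:ample}
Let $r\geq2$.
\begin{enumerate}
\item Let $g\geq2$, and let $N_\alpha$ be a moduli space of parabolic bundles with complete flags and fixed determinant, for weights $\alpha$ such that all semistable bundles are stable. Then every ample line bundle on $N_\alpha$ is very ample.
\item Let $\lambda_1,\ldots,\lambda_n$ be strictly dominant weights of $\SL_r$ whose sum lies in the root lattice. The invariant sections of $\mathcal L_{\lambda_1}\boxtimes\cdots\boxtimes\mathcal L_{\lambda_n}$ define an injective morphism on the quotient $(\SL_r/B)^n/\!/\SL_r$ for this linearization, and they embed its stable locus.
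\end{enumerate}
\end{theorem}

Part (ii) may be compared with Howard's theorem that the invariants of lowest degree have no base point on torus quotients of flag varieties of $\SL_r$ \cite{How07}.

As in \cite{Fal93,EP04,Gav04}, we use sections $\theta_G$ attached to auxiliary parabolic bundles $G$. The section $\theta_G$ vanishes at $E$ exactly when $\Hom(G,E)\ne0$. We take $G$ of rank $m$ with complete flags, and move it along parabolic versions of the Hecke curves of Narasimhan--Ramanan \cite{NR78}. On each of these lines, $\theta_G(E)$ has degree at most one. There are three steps.

\begin{itemize}[leftmargin=4.5em]
\item[Step 1.] For general $G$, the subbundle of $E$ spanned by the images of all maps $G\to E$ does not depend on $G$. This gives global generation.
\item[Step 2.] For stable $E$, the locus where $\Hom(G,E)\ne0$ is an irreducible divisor. At its general point, the map $G\to E$ is surjective.
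\item[Step 3.] The conormal vector of this divisor is a Higgs field on $G$ whose image is $E$. This separates points, and a deformation of the same picture separates tangent vectors.
\end{itemize}

The following two cases are not settled here.

\begin{question}
Assume $m>r$. Is the morphism defined by $\Theta$ an immersion at the strictly semistable points when consecutive weights occur at every marked point? Does Theorem~\ref{thm:ample}(i) hold for partial flags?
\end{question}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:moduli} introduces the auxiliary bundles and their Hecke lines. Sections~\ref{sec:vanishing} and~\ref{sec:divisor} carry out Steps 1 and 2. Theorem~\ref{thm:main} is proved in Section~\ref{sec:separation}, and Theorem~\ref{thm:ample} in Section~\ref{sec:ample}.

\section{Parabolic bundles and Hecke lines}\label{sec:moduli}

\subsection{Test bundles and theta functions}

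Fix $m\geq2$. A \emph{parabolic bundle} is a vector bundle $E$ together with, for each $x\in D$, a decreasing chain $(E_x^i)_{i\in\mathbb Z}$ of $\mathcal O_{C,x}$-lattices in its generic fiber. We require that $E_x^0$ be the stalk of $E$ and that $E_x^{i+m}=zE_x^i$, where $z$ is a uniformizer at $x$. Morphisms preserve the chains. These objects are the vector bundles on the $m$th root stack of $(C,D)$ \cite{Bor07}. We refer to \cite{DHMT24} for Riemann--Roch, Serre duality and moduli spaces in this setting.

Put $\gr_x^iE=E_x^i/E_x^{i+1}$. We read indices modulo $m$, and any change of one lattice in a chain is repeated periodically. The $i$ with $\gr_x^iE\ne0$ are the \emph{weights} of $E$ at $x$. We call $E$ \emph{thin} if all $\gr_x^iE$ have dimension at most one. The points of $U$ are represented by thin bundles with weights $a_i(x)$.

Subbundles and quotients carry the induced chains, and inherit thinness. A subbundle is determined by its generic fiber, so we may identify the subbundles of two bundles which have the same generic fiber. A morphism is surjective at $x\in D$ if and only if it is surjective on every $\gr_x^i$. It is injective if it is injective on every $\gr_x^i$ for one $x$.

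Let $G^\dagger$ be the twist of $G$ by the canonical bundle of the root stack. A morphism $t:E\to G^\dagger$ is a rational map $E\to G\otimes K_C$ which is regular outside $D$ and satisfies $t(E_x^i)\subset G_x^{i+1}\,dz/z$. We omit the factor $dz/z$ from now on. Put
\[
 S_G(E)=\Hom(G,E),\qquad
 T_G(E)=\Hom(E,G^\dagger)=\Ext^1(G,E)^\vee .
\]

A \emph{test bundle} is a parabolic bundle $G$ of rank $m$ and degree $e$ with $\dim\gr_x^iG=1$ for all $x$ and $i$. Test bundles form a smooth irreducible stack $\BB$, and those with determinant $\delta$ form a smooth irreducible stack $\BB_\delta$. For a parabolic bundle $F$, write $\chi(F)=\dim S_G(F)-\dim T_G(F)$. By Riemann--Roch,
\[
 \chi(F)=m\deg F+\sum_{x\in D}\sum_{i=0}^{m-1}i\dim\gr_x^iF
 -\rk F\,\bigl(e+m(g-1)+|D|(m-1)\bigr).
\]
Enlarging one lattice of $F$ by length one increases $\chi(F)$ by one. A bundle $E$ with $\chi(E)=0$ is semistable, respectively stable, if and only if $\chi(F)\leq0$, respectively $\chi(F)<0$, for all subbundles $0\ne F\subsetneq E$.

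By \eqref{eq:descent}, we can choose $e$ so that $\chi(E)=0$ for $[E]\in U$. The line bundle $(\det R\Hom(G,\mathcal E))^{-1}$ depends only on the class of $G$ in the Grothendieck group, hence only on $\delta$. It descends to an ample line bundle $\Theta_\delta$ on $U$ \cite[Theorem~B]{DHMT24}, whose restriction to $N$ is \eqref{eq:theta}. It has a section $\theta_G$ which vanishes at $[E]$ exactly when $S_G(E)\ne0$.

The particular value of $e$ plays no role before Section~\ref{sec:separation}. We may therefore use \emph{duality}: replacing $E$ by $E^\vee$ and $G$ by the test bundle $(G^\dagger)^\vee$ interchanges $S$ and $T$.

Let $F_G\subset E$ be the smallest subbundle containing the images of all $s\in S_G(E)$. Let $R_G\subset E$ be the common kernel of all $t\in T_G(E)$. The next lemma is the familiar first-order argument; compare \cite{Ray82,Lau88}.

\begin{lemma}\label{lem:petri}
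If $\rk E<m$, then $F_G\subset R_G$ for general $G\in\BB_\delta$.
\end{lemma}

\begin{proof}
Where $\dim S_G(E)$ is minimal, every $s\in S_G(E)$ extends along every first-order deformation of $G$ in $\BB_\delta$. Hence, for $t\in T_G(E)$, the element $ts\in\Ext^1(G,G)^\vee$ annihilates the trace-free classes. Thus $ts=\omega\cdot\mathrm{id}_G$ with $\omega\in H^0(K_C)$. As $ts$ has rank less than $m$, it is zero.
\end{proof}

\subsection{Hecke lines}

Fix $p\in D$. Lattices, graded pieces and weights are taken at $p$ unless we say otherwise. For a test bundle $G$ and an index $i$, the space $V=G^i/G^{i+2}$ has dimension two. For a line $v\subset V$, define $G_v$ by replacing $G^{i+1}$ with the preimage of $v$. We call $\{G_v\}$ the \emph{$i$-line} through $G$. The determinant is constant on it. The $i$-lines are the fibers of the $\Pp^1$-bundle which forgets $G^{i+1}$.

\begin{lemma}\label{lem:connected}
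A nonempty closed subset of $\BB_\delta$ which is a union of $i$-lines for every $i$ is all of $\BB_\delta$. A rational map $u:\BB_\delta\dashrightarrow\Pp^1$ which is constant on the general $i$-line for every $i$ is constant.
\end{lemma}

\begin{proof}
On the affine curve $C\setminus\{p\}$, a vector bundle is determined by its rank and determinant. Its automorphisms of determinant one act transitively on the choices of complete flags at $D\setminus\{p\}$. Hence any two points of $\BB_\delta$ can be represented by bundles which differ only in their chains at $p$, and these chains differ by an element of $\SL_m(\C((z)))$. By the Bruhat decomposition for the Iwahori subgroup, the two points are joined by a sequence of Hecke lines. This proves the first assertion.

The sequences $G_0,\ldots,G_n$ in which $G_{k-1}$ and $G_k$ lie on an $i_k$-line form an iterated $\Pp^1$-bundle over $\BB_\delta$. It is irreducible, and $u(G_0)=u(G_n)$ at its general point. The equality therefore holds whenever both sides are defined.
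\end{proof}

For a parabolic bundle $E$, define subspaces of $\gr^iE$ by
\[
 \sigma^i=\sum_{s\in S_G(E)}s(G^i)\bmod E^{i+1},\qquad
 \rho^i=\{\bar f: t(f)\in G^{i+2}\text{ for all }t\in T_G(E)\}.
\]
Then
\begin{equation}\label{eq:values}
 \sigma^i\subset\gr^iF_G,\qquad \gr^iR_G\subset\rho^i .
\end{equation}

\begin{lemma}\label{lem:pencil}
Let $\{G_v\}$ be the $i$-line through $G$.
\begin{enumerate}
\item If $\sigma^i=0$ at $G$, then $S_G(E)\subset S_{G_v}(E)$ for all $v$. If $\rho^i=\gr^iE$ at $G$, then $T_G(E)\subset T_{G_v}(E)$ for all $v$. In particular, both spaces are constant on the line if $\gr^iE=0$.
\item Suppose that $\sigma^i\ne0$ and $\rho^i\ne\gr^iE$ at the general $G_v$. Then $\dim\gr^iE\geq2$. If equality holds, then $\sigma^i$ is the same line for all general $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only conditions which involve $G^{i+1}$ are $s(G^{i+1})\subset E^{i+1}$ and $t(E^i)\subset G^{i+1}$. This gives (i).

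An element $s\in S_{G_v}(E)$ induces $\bar s:V\to\gr^iE$ with $\bar s(v)=0$. An element $t\in T_{G_w}(E)$ induces $\bar t:\gr^iE\to V$ with image in $w$. The differential $\tr(ts)$ is regular away from $p$, since $ts$ has nilpotent residues at the other points of $D$. At $p$, the residue of $ts$ preserves the chain with $G^{i+1}$ omitted. It acts by $\bar t\bar s$ on $V$ and by zero on the other graded pieces. The residue theorem gives
\begin{equation}\label{eq:residue}
 \tr(\bar t\bar s)=0 .
\end{equation}
Thus the span $\Sigma$ of all $\bar s$ and the span $\Sigma'$ of all $\bar t$ are orthogonal, and $\dim\Sigma+\dim\Sigma'\leq2\dim\gr^iE$.

Under the hypothesis of (ii), $\Sigma$ contains rank one maps with infinitely many different kernels, and $\Sigma'$ contains rank one maps with infinitely many different images. Both have dimension at least two, so $\dim\gr^iE\geq2$. If equality holds, $\Sigma$ is a pencil of singular $2\times2$ matrices without a common kernel. Its members then have a common image.
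\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

\begin{theorem}\label{thm:vanishing}
Let $E$ be thin of rank less than $m$, and fix $\delta$. There are subbundles $F\subset R\subset E$ such that, for general $G\in\BB_\delta$,
\[
 F_G=F,\qquad R_G=R,\qquad \chi(F)=\chi(R)=\dim S_G(E).
\]
In particular, if $E$ is semistable and $\chi(E)=0$, then $S_G(E)=T_G(E)=0$ for general $G\in\BB_\delta$.
\end{theorem}

The proof enlarges $E$ at $p$, one step at a time, without changing $T_G(E)$. This may destroy thinness, but only at one index. Call $E$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item $\dim\gr^iE\leq1$ for all $i$;
\item $\dim\gr^iE\leq1$ for all $i$ except one index $c$, where $\dim\gr^cE=2$ and $\sigma^c\ne0$ for general $G\in\BB_\delta$.
\end{itemize}

\begin{lemma}\label{lem:enlarge}
Let $E$ be admissible of rank less than $m$, and suppose that $R_G\ne0$ for general $G\in\BB_\delta$. There is an admissible $E'\supset E$ with the same generic fiber, such that $\chi(E')=\chi(E)+1$ and $T_G(E')=T_G(E)$ for general $G$.
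\end{lemma}

\begin{proof}
We first find an index $c$, equal to the exceptional index if there is one, and a line $u\subset\gr^cE$ such that $u\subset\rho^c$ for general $G$. The point is that $u$ must not depend on $G$.

If there is no exceptional index, let $c$ be a weight of $R_G$ for general $G$, and take $u=\gr^cE$. If $c$ is exceptional and $\rho^c=\gr^cE$ for general $G$, take any line. In the remaining case, Lemma~\ref{lem:petri} and \eqref{eq:values} give
\begin{equation}\label{eq:chain}
 \sigma^i\subset\gr^iF_G\subset\gr^iR_G\subset\rho^i\qquad\text{for all }i.
\end{equation}
For $i=c$, all four spaces are therefore equal to a line $u(G)$. This line is determined by $S_G(E)$ alone, and also by $T_G(E)$ alone.

For $i\ne c$ we have $\dim\gr^iE\leq1$, so \eqref{eq:chain} gives $\sigma^i=0$ or $\rho^i=\gr^iE$. By Lemma~\ref{lem:pencil}(i), one of $S_G(E)$ and $T_G(E)$ is generically constant on the general $i$-line. Hence $u(G)$ is constant there. It is constant on the general $c$-line by Lemma~\ref{lem:pencil}(ii). Lemma~\ref{lem:connected} now shows that $u(G)$ is independent of $G$.

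Define $E'$ by replacing $E^{c+1}$ with the preimage of $u$ in $E^c$. Since $u\subset\rho^c$, we have $T_G(E')=T_G(E)$ for general $G$. Since $\chi(E')=\chi(E)+1$, there is an $s\in S_G(E')\setminus S_G(E)$. It satisfies $s(G^{c+1})\not\subset E^{c+1}$, so $\sigma^{c+1}\ne0$ for $E'$. Finally, $\dim\gr^c$ has decreased by one, $\dim\gr^{c+1}$ has increased by one, and the other graded pieces are unchanged. Thus $E'$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $\BB^\circ\subset\BB_\delta$ be the open set where $\dim T_G(E)$ is minimal, and put $R=\bigcap_{G\in\BB^\circ}R_G$. The quotient $E_0=E/R$ is thin, and $T_G(E_0)=T_G(E)$ on $\BB^\circ$. There are finitely many $G_a\in\BB^\circ$ and $t_a\in T_{G_a}(E_0)$ which define an injection $E_0\to\bigoplus_aG_a^\dagger$.

Suppose that $R_G\ne R$ for general $G$. Then Lemma~\ref{lem:enlarge} applies to $E_0$, and again to each bundle it produces. We obtain an infinite chain $E_0\subsetneq E_1\subsetneq\cdots$ with $T_G(E_n)=T_G(E_0)$ for general $G$. We always have $T_G(E_n)\subset T_G(E_0)$, so semicontinuity gives equality on all of $\BB^\circ$. Hence every $E_n$ lies in the saturation of $E_0$ in $\bigoplus_aG_a^\dagger$. This is impossible, so $R_G=R$ for general $G$.

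Lemma~\ref{lem:petri}, applied to $E_0$, now gives $S_G(E_0)=0$. Thus $\chi(E_0)=-\dim T_G(E)$, and $\chi(R)=\dim S_G(E)$. The assertions about $F$ follow by duality. If $E$ is semistable with $\chi(E)=0$, then $\dim S_G(E)=\chi(R)\leq0$.
\end{proof}

\section{The theta divisor of a stable bundle}\label{sec:divisor}

\begin{theorem}\label{thm:divisor}
Let $E$ be thin and stable, with $\chi(E)=0$ and $\rk E<m$. Then
\[
 Z_\delta(E)=\{G\in\BB_\delta:S_G(E)\ne0\}
\]
is an irreducible divisor. It meets the general $i$-line in one point for every weight $i$ of $E$. At its general point, $S_G(E)$ is spanned by a surjection $s:G\to E$, and $T_G(E)$ is spanned by an embedding $t:E\to G^\dagger$ as a subbundle.
\end{theorem}

\subsection{Deforming a map to a surjection}

\begin{lemma}\label{lem:surjection}
Let $F$ be thin of rank less than $m$, and let $s:G\to F$ be generically surjective, with $G\in\BB_\delta$. There are arbitrarily small analytic deformations $(G',s')$ of $(G,s)$ with $G'\in\BB_\delta$ and $s':G'\to F$ surjective.
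\end{lemma}

\begin{proof}
We treat the finitely many points where $s$ is not surjective separately. Take a small closed disc around such a point, containing no other such point and no other point of $D$. Choose a finite-dimensional space of holomorphic parabolic maps $G\to F$ which generates $\mathcal Hom(G,F)$ near the disc. For a general small element $f$ of this space, $s+f$ is surjective on the disc. Away from $D$, this holds because nonsurjective matrices have codimension $m-\rk F+1\geq2$. At a point of $D$, each induced map $\gr^iG\to\gr^iF$ is a general map from a line to a space of dimension at most one.

On an annulus around the boundary, write $G=K\oplus F$, where $s$ is the projection and $K\ne0$ is trivial. Then $s+f=s\gamma$ for a block triangular automorphism $\gamma$ close to the identity. By scaling one coordinate of $K$, we arrange that $\det\gamma=1$. Reglue $G$ along the annulus by $\gamma$. The map $s+f$ on the disc and the map $s$ outside it glue to $s'$.
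\end{proof}

Suppose that $W$ is a component of $Z_\delta(E)$ on which $\dim S_G(E)=1$ generically. Apply the lemma to $s:G\to F_G$ at a general point of $W$. The deformed bundles lie in $Z_\delta(E)$ and are close to $G$, so they are again general points of $W$. Hence $s:G\to F_G$ is surjective. Dually, $E/R_G\to G^\dagger$ is a subbundle. In particular,
\begin{equation}\label{eq:equal}
 \sigma^i=\gr^iF_G,\qquad\rho^i=\gr^iR_G
 \qquad\text{at the general point of }W.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:divisor}}

By Theorem~\ref{thm:vanishing}, $Z_\delta(E)$ is the zero locus of a nonzero section of a line bundle. For a weight $i$ of $E$, define $E^{+i}\supset E$ by replacing $E^{i+1}$ with $E^i$. Define $E^{-i}\subset E$ by replacing $E^i$ with $E^{i+1}$. These operations move the weight $i$ to $i+1$ and to $i-1$, respectively. Both bundles have $\gr^i=0$, so their spaces $S_G$ and $T_G$ are constant on $i$-lines. For general $G$, the spaces $S_G(E^{+i})$ and $T_G(E^{-i})$ have dimension one. Let $s_i$ span the first.

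\smallskip\noindent\textbf{The components.}
For general $G$, the map $G^i/G^{i+2}\to\gr^iE$ induced by $s_i$ is nonzero, since $S_G(E)=0$. Its kernel $v$ gives the unique point $G_v$ of the $i$-line which lies in $Z_\delta(E)$. At this point $S_{G_v}(E)=\C s_i$ and $\sigma^i\ne0$. Thus exactly one component $W_i$ of $Z_\delta(E)$ meets the general $i$-line. Every other component is a union of $i$-lines. If $i$ is not a weight, all components are unions of $i$-lines. By Lemma~\ref{lem:connected}, every component is one of the $W_i$.

Since $\rk E<m$, there is a weight $k$ such that $k-1$ is not a weight. Then $E^{-k}$ is thin, $\chi(E^{-k})=-1$, and $S_G(E^{-k})=0$ for general $G$. The subbundle $R\subset E^{-k}$ of Theorem~\ref{thm:vanishing} has $\chi(R)=0$, so it is proper. Viewed in $E$ it has $\chi\geq0$, so it is zero by stability. Hence $t$ is injective at the general point of $W:=W_k$.

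Put $I=\{i:W_i=W\}$. By \eqref{eq:equal}, all $\rho^j$ vanish at the general point of $W$. If $j\notin I$ is a weight, then $W$ is a union of $j$-lines, and Lemma~\ref{lem:pencil}(ii) gives $\sigma^j=0$. By \eqref{eq:equal} again, the set of weights of $F_G$ is exactly $I$. We may restate this as follows:
\begin{equation}\label{eq:weights}
 \begin{gathered}
 \text{for $i\in I$ and general $G\in\BB_\delta$, the subbundle $F_i\subset E$}\\
 \text{generically spanned by the image of $s_i$ has set of weights $I$.}
 \end{gathered}
\end{equation}
Choose $i\in I$ such that $j=i+1\notin I$.

\smallskip\noindent\textbf{Claim.} The index $j$ is not a weight of $E$.
\smallskip

Granting the claim, $E^{+i}$ is thin. By Theorem~\ref{thm:vanishing}, the subbundle $F_i$ has $\chi=1$ in $E^{+i}$, hence $\chi\geq0$ in $E$. Stability gives $F_i=E$. By \eqref{eq:weights}, $I$ consists of all the weights. Thus $Z_\delta(E)=W$, and $F_G=E$ and $R_G=0$ at its general point. The theorem follows from the paragraph containing \eqref{eq:equal}.

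\smallskip\noindent\textbf{Proof of the claim.}
Suppose that $j$ is a weight. Then $m\geq3$, and $P=E^i/E^{j+1}$ has dimension two. By \eqref{eq:weights}, the image of $F_i\cap E^i$ in $P$ is a line $u(G)$. It is also the image of $s_i(G^j)$, because $s_i\notin S_G(E)$. We show that $u$ is constant on the general $l$-line, for every $l$.

\emph{Case 1: $l=i$ or $l\notin I\cup\{j\}$.}
As a subbundle of $E^{+i}$, the bundle $F_i$ has weights $(I\setminus\{i\})\cup\{j\}$. Thus $\sigma^l=0$ for $E^{+i}$, and $s_i$ is constant on the $l$-line by Lemma~\ref{lem:pencil}(i).

\emph{Case 2: $l\in I\setminus\{i\}$.}
Put $E'=E^{+i}+E^{+l}$. Then $\gr^lE'=0$ and $\gr^jE'=P$. For general $G$, the space $S_G(E')$ has dimension two, with basis $s_i,s_l$. By \eqref{eq:weights},
\[
 s_l(G^j)\subset F_l\cap E^j\subset E^{j+1}.
\]
Hence $u(G)$ is the image of $G^j$ in $P$ under $S_G(E')$. Neither $G^j$ nor $S_G(E')$ changes on an $l$-line.

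\emph{Case 3: $l=j$.}
Start with a general $G$ and vary both $G^j$ and $G^{j+1}$. The resulting test bundles are parametrized by the complete flags
\[
 v=G^{j+1}/G^{j+2}\ \subset\ h=G^j/G^{j+2}\ \subset\ V=G^i/G^{j+2}
\]
in a space of dimension three. The $i$-lines fix $v$, and the $j$-lines fix $h$. The divisor $W$ cuts out a union of $j$-lines which meets the general $i$-line once. It is therefore given by $h\supset b$, for a fixed line $b\subset V$.

At a general flag in $W$, the maps $s$ and $t$ induce $\bar s:V\to P$ and $\bar t:P\to V$. Since $\sigma^j=0$, the map $\bar s$ has kernel $h$. Its image is the value of $u$ on the $i$-line through this flag. The map $\bar t$ has image in $h$. Since $\rho^j=0$, it sends $\gr^jE$ onto $v\ne b$.

Take a second general flag $v'\subset h'$ in $W$, with map $\bar s'$ and image line $u'$. The residue argument for \eqref{eq:residue}, with $G^j$ and $G^{j+1}$ omitted from the chain, gives $\tr(\bar t\bar s')=0$. This means that $\bar t(u')\subset h'$. Hence $\bar t(u')\subset h\cap h'=b$. As $\bar t^{-1}(b)\ne P$, we get $u'=\bar t^{-1}(b)$, independently of the second flag. So $u$ is constant on the whole flag variety.

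\smallskip
By Lemma~\ref{lem:connected}, the line $u$ does not depend on $G$. Define $E_u\subset E^{+i}$ by replacing the lattice $E^j$ of $E$ with the preimage of $u$ in $E^i$. Then $E_u$ is thin, $\chi(E_u)=0$, and $s_i\in S_G(E_u)$ for general $G$. Theorem~\ref{thm:vanishing} gives a subbundle of $E_u$ with $\chi\geq1$. It is nonzero and proper. It has $\chi\geq1$ in $E^{+i}$, hence $\chi\geq0$ in $E$. This contradicts stability. \qed

\section{Separation of points and tangent vectors}\label{sec:separation}

Assume $m>r$. We treat two situations together. For $N$, we use all test bundles and put $\TT=\BB$. For $(U,\Theta_\delta)$, we assume $m>2r$ and put $\TT=\BB_\delta$. Write
\[
 Z(E)=\{G\in\TT:S_G(E)\ne0\}.
\]
Let $E$ be thin and stable, with $\chi(E)=0$ and $\rk E\leq r$. Then $Z(E)$ is an irreducible divisor whose general point is as in Theorem~\ref{thm:divisor}. For $\TT=\BB$, this follows by applying that theorem to every fiber of the determinant map.

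\subsection{Recovering a bundle from its divisor}

\begin{proposition}\label{prop:points}
Let $E$ and $E'$ be thin stable bundles of rank at most $r$, with $\chi(E)=\chi(E')=0$. If $Z(E)=Z(E')$, then $E\simeq E'$.
\end{proposition}

\begin{proof}
At a general point $G$ of this divisor, let $s,t$ and $s',t'$ be the generators for $E$ and $E'$. Up to nonzero scalars, the differentials of the two determinantal equations are $ts$ and $t's'$ in $\Ext^1(G,G)^\vee$. Neither is of the form $\omega\cdot\mathrm{id}_G$, since both are nonzero of rank less than $m$. Thus each spans the conormal line of the divisor in $\TT$, and
\[
 t's'=c\,ts+\omega\cdot\mathrm{id}_G,\qquad c\in\C^*,\quad\omega\in H^0(K_C).
\]
If $\TT=\BB$, the last term does not occur. If $\TT=\BB_\delta$, it vanishes because $t's'-c\,ts$ has rank at most $2r<m$. Since $t'$ is injective, $s'$ vanishes on $\ker s$. It factors through a nonzero map $E\to E'$, which is an isomorphism by stability.
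\end{proof}

\subsection{The cotangent space}

\begin{proposition}\label{prop:tangent}
Let $E=E_1\oplus\cdots\oplus E_k$ be a polystable bundle in $U$, with stable summands $E_a$. Assume that $k=1$, or that no two weights of $E$ at $p$ are consecutive modulo $m$. Then the local equations of the sections $\theta_G$, for $G\in Z(E)$, span the Zariski cotangent space of $U$ at $[E]$.
\end{proposition}

\begin{proof}
The summands have disjoint sets of weights, so they are pairwise nonisomorphic. By Luna's slice theorem \cite{Lun73}, the completed local ring of $U$ at $[E]$ is the completion of
\[
 \mathsf R=\C[\Ext^1(E,E)]^{(\C^*)^k}.
\]
Choose a basis of each space $\Ext^1(E_a,E_b)^\vee=\Hom(E_b,E_a^\dagger)$, and regard its elements as arrows from $a$ to $b$. The graded ring $\mathsf R$ is generated by the monomials attached to oriented cycles without repeated vertices, including loops. It suffices to show that the initial forms of the $\theta_G$ generate $\mathsf R$.

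Fix a nonempty subset $A\subset\{1,\ldots,k\}$ and put $E_A=\bigoplus_{a\in A}E_a$. We first construct $G\in\TT$ with the following properties:
\begin{itemize}
\item $S_G(E_b)=0$ for $b\notin A$;
\item $S_G(E_a)=\C s_a$ and $T_G(E_a)=\C t_a$ for $a\in A$;
\item $s=(s_a):G\to E_A$ is surjective, and $t=(t_a):E_A\to G^\dagger$ is injective.
\end{itemize}
For $k=1$, this is Theorem~\ref{thm:divisor}. Otherwise, start with a general test bundle. For each $a\in A$, choose a weight $i_a$ of $E_a$ and move along the $i_a$-line to its point in $Z(E_a)$. These moves change lattices which are not neighbors, so they can be made simultaneously. For $b\ne a$, the move along the $i_a$-line changes neither $S_G(E_b)$ nor $T_G(E_b)$. For a weight $l$ of $E_b$, it does not change $G^l$, $G^{l+1}$ or $G^{l+2}$ either. By Theorem~\ref{thm:divisor}, $s$ is therefore surjective and $t$ is injective on every graded piece at $p$. Lemma~\ref{lem:surjection} makes $s$ surjective everywhere, and the other properties survive a small deformation.

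\smallskip\noindent\textbf{Claim.} As $(G,s,t)$ varies, the composite $st$ fills an open subset of $\Hom(E_A,E_A^\dagger)$.
\smallskip

The pairs $(G,s)$ with $s$ surjective are extensions of $E_A$ by a variable bundle $K=\ker s$. They form a smooth stack, on which $T_G(E_A)$ is a vector bundle near our point. So it suffices to prove that $(G,s,t)\mapsto st$ has surjective differential.

The obstruction to lifting $\psi\in\Hom(E_A,E_A^\dagger)$ to $G^\dagger$ lies in $\Ext^1(E_A,K^\dagger)$. A class $\eta\in\Ext^1(G,K)$ gives a first-order deformation of $(G,s)$. Along it, $st+\varepsilon\psi$ lifts exactly when $\eta\circ t$ cancels this obstruction. The map $\eta\mapsto\eta\circ t$ is Serre dual to
\[
 \Hom(K,E_A)\longrightarrow\Hom(K,G^\dagger),\qquad f\longmapsto tf,
\]
which is injective. Hence a suitable $\eta$ exists. If $\TT=\BB_\delta$, we need $\eta$ to be trace-free. For this it is enough that no $tf$ equals $\omega\cdot\mathrm{id}_G|_K$ with $\omega\ne0$. That holds because $\rk K\geq m-r>r$. The claim follows.

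Near $E$, the complex $R\Hom(G,\mathcal E)$ is represented by an $A\times A$ matrix which vanishes at $E$. Its linear part is the Yoneda product, with entries $s_at_b\in\Ext^1(E_a,E_b)^\vee$. Thus $\theta_G$ has no terms of degree below $|A|$, and its term of degree $|A|$ is a nonzero multiple of
\[
 \det(s_at_b)_{a,b\in A}\in\mathsf R.
\]
Modulo products of invariants of positive degree, only the permutations which are full cycles on $A$ contribute. Let $c_y$ be the coefficient of the arrow $y$ in $st$. A cycle monomial $y_1\cdots y_{|A|}$ with vertex set $A$ then has coefficient $\pm c_{y_1}\cdots c_{y_{|A|}}$. These coefficients are distinct monomials in the $c_y$. By the claim, they are linearly independent functions of $(G,s,t)$. The determinants therefore span all cycle monomials with vertex set $A$, modulo products. Letting $A$ vary proves the proposition.
\end{proof}

\subsection{Proof of the main theorem}

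\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:vanishing}, the sections $\theta_G$ with $G\in\BB_\delta$ generate $\Theta_\delta$ on $U$. Their restrictions generate $\Theta$ on $N$. This uses only $m>r$.

Suppose that two points $[E]$ and $[E']$ have the same image. Then $Z(E)=Z(E')$. The irreducible components of $Z(E)$ are the divisors $Z(E_a)$ of the stable Jordan--H\"older factors of $E$. These factors are pairwise nonisomorphic, since their weights differ. By Proposition~\ref{prop:points}, $E$ and $E'$ have the same factors. Hence $[E]=[E']$.

Proposition~\ref{prop:tangent} gives the immersion at stable points. It applies to $N$ because $N$ is a closed subscheme of $U$. Under the hypothesis of (ii), take $p$ to be the given marked point. The proposition then applies at every point. A proper injective morphism which is injective on all Zariski tangent spaces is a closed embedding.
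\end{proof}

\section{Ample line bundles and quotients of flag varieties}\label{sec:ample}

\begin{proof}[Proof of Theorem~\ref{thm:ample}(i)]
Let $\mathcal N$ be the smooth stack of bundles with complete flags at $D$ and with the given determinant. Let $F\subset E$ be a proper subbundle of rank $k>0$, with quotient $Q$. Suppose that the parabolic slope of $F$ is at least that of $Q$, for some system of distinct weights. The weights of $F$ and $Q$ differ, so the sheaf of parabolic maps $F\to Q$ has negative degree. Hence
\begin{equation}\label{eq:codim}
 \dim\Ext^1(F,Q)-\dim\Hom(F,Q)\geq k(r-k)(g-1)+1\geq r.
\end{equation}
The left side bounds from below the codimension of the locus of bundles having such a subbundle. Thus the stable locus of $\mathcal N$ has complement of codimension at least two. An ample line bundle $\mathcal L$ on $N_\alpha$ therefore extends to $\mathcal N$, together with all sections of its powers.

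By Laszlo--Sorger \cite{LS97}, the Picard group of $\mathcal N$ is generated by $\det R\Gamma(\mathcal E)$ and the $\det\mathcal Q_{x,i}$. Their theorem is stated for trivial determinant. We reduce to that case by Hecke modifications along one flag and a twist by a line bundle. So we may write
\[
 \mathcal L=(\det R\Gamma(\mathcal E))^{-m}\otimes\bigotimes_{x,i}(\det\mathcal Q_{x,i})^{b_{x,i}}.
\]
At $x$, the flag is a periodic chain of $r$ lattices. Varying one of them gives a line in $\mathcal N$. The degrees of $\mathcal L$ on these $r$ kinds of lines are $b_{x,1},\ldots,b_{x,r-1}$ and $m-\sum_ib_{x,i}$. A general such line lies in the stable locus. It is not contracted in $N_\alpha$, since some line bundle has nonzero degree on it and $r$th powers descend. All these degrees are therefore positive.

Put $a_1(x)=0$ and $a_{i+1}(x)=a_i(x)+b_{x,i}$. Then $\mathcal L$ has the form \eqref{eq:theta}. Condition \eqref{eq:descent} holds because the scalar automorphisms act trivially on $\mathcal L$.

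We next show that every $E\in N_\alpha$ is stable for the weights $a/m$. Let $0\ne F\subsetneq E$ be a subbundle with quotient $Q$. Consider the extensions parametrized by $\Ext^1(Q,F)$, with the action of the automorphisms of $F\oplus Q$ which are scalar on each summand. By equivariance, a section of $\mathcal L^n$ restricts to a homogeneous polynomial of degree $-n\chi(F)$. Some such section is nonzero at $E$, so $\chi(F)\leq0$. Thus $E$ is semistable for $a/m$.

Suppose that $\chi(F)=0$. Then all these polynomials are constant. As $\mathcal L$ is ample on $N_\alpha$, the map $\Ext^1(Q,F)\to\Ext^1(E,E)$ is zero. The cohomology sequence of $\mathcal Hom(Q,F)\subset\mathcal End(E)$ bounds the dimension of its kernel by
\[
 \dim\End F+\dim\End Q+\dim\Hom(F,Q)-1.
\]
This is at most $r-1$, since the Jordan--H\"older factors of $E$ for $a/m$ are pairwise nonisomorphic. But \eqref{eq:codim}, with $F$ and $Q$ interchanged, gives $\dim\Ext^1(Q,F)\geq r$. This is a contradiction.

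Hence $N_\alpha$ is an open subset of the stable locus of the space $N$ for the weights $a/m$. Since $N_\alpha$ is projective and $N$ is irreducible, $N=N_\alpha$. In particular, $N$ has no strictly semistable point.

Finally, $m>r$. Otherwise every residue modulo $m$ is a weight at $p$. We could then choose a parabolic line bundle with $\chi=0$ and weights among the $a_i(x)$. By \eqref{eq:codim}, there is a stable bundle of rank $r-1$ with the remaining weights and the complementary determinant. The direct sum would be a strictly semistable point of $N$. Theorem~\ref{thm:main}(i) now shows that $\mathcal L=\Theta$ is very ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}(ii)]
Write $\mathcal L_{\lambda_j}=\bigotimes_i(\det\mathcal Q_i)^{b_{j,i}}$, with all $b_{j,i}>0$. Choose distinct points $x_1,\ldots,x_n\in\Pp^1$. Take trivial determinant, $a_1(x_j)=0$, and $a_{i+1}(x_j)-a_i(x_j)=b_{j,i}$. The root lattice condition is \eqref{eq:descent}.

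For $m$ sufficiently large, the weights $a/m$ are so small that every semistable parabolic bundle has trivial underlying bundle, and only constant subbundles can destabilize. The resulting inequalities are the Hilbert--Mumford inequalities for the flags. Thus $N=(\SL_r/B)^n/\!/\SL_r$, and the sections of $\Theta$ are the invariant sections of $\mathcal L_{\lambda_1}\boxtimes\cdots\boxtimes\mathcal L_{\lambda_n}$. Apply Theorem~\ref{thm:main}(i).
\end{proof}

\begin{thebibliography}{DHMT24}
\bibitem[Bor07]{Bor07} N. Borne, \emph{Fibr\'es paraboliques et champ des racines}, Int. Math. Res. Not. (2007).
\bibitem[BV96]{BV96} S. Brivio and A. Verra, \emph{The theta divisor of $SU_C(2,2d)^s$ is very ample if $C$ is not hyperelliptic}, Duke Math. J. 82 (1996).
\bibitem[BV99]{BV99} S. Brivio and A. Verra, \emph{On the theta divisor of $SU(2,1)$}, Internat. J. Math. 10 (1999).
\bibitem[DHMT24]{DHMT24} C. Damiolini, V. Hoskins, S. Makarova and L. Taams, \emph{Projectivity of good moduli spaces of vector bundles on stacky curves}, arXiv:2407.04412.
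\bibitem[EP04]{EP04} E. Esteves and M. Popa, \emph{Effective very ampleness for generalized theta divisors}, Duke Math. J. 123 (2004).
\bibitem[Fal93]{Fal93} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).
\bibitem[Gav04]{Gav04} F. Gavioli, \emph{Theta functions on the moduli space of parabolic bundles}, Internat. J. Math. 15 (2004), arXiv:math/0302209.
\bibitem[How07]{How07} B. Howard, \emph{Matroids and geometric invariant theory of torus actions on flag spaces}, J. Algebra 312 (2007).
\bibitem[Kum00]{Kum00} C. Kumar, \emph{Invariant vector bundles of rank 2 on hyperelliptic curves}, Michigan Math. J. 47 (2000).
\bibitem[Lau88]{Lau88} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).
\bibitem[Lin26]{Lin26} \emph{Linear bounds for generalized theta functions}, preprint, arXiv:2612.46892.
\bibitem[LS97]{LS97} Y. Laszlo and C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).
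\bibitem[Lun73]{Lun73} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).
\bibitem[MS80]{MS80} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980).
\bibitem[NR78]{NR78} M. S. Narasimhan and S. Ramanan, \emph{Geometry of Hecke cycles I}, in C. P. Ramanujam---a tribute, Springer, 1978.
\bibitem[Pau96]{Pau96} C. Pauly, \emph{Espaces de modules de fibr\'es paraboliques et blocs conformes}, Duke Math. J. 84 (1996).
\bibitem[Pau98]{Pau98} C. Pauly, \emph{Fibr\'es paraboliques de rang 2 et fonctions th\^eta g\'en\'eralis\'ees}, Math. Z. 228 (1998).
\bibitem[PR03]{PR03} M. Popa and M. Roth, \emph{Stable maps and Quot schemes}, Invent. Math. 152 (2003).
\bibitem[Ray82]{Ray82} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).
\bibitem[vGI01]{vGI01} B. van Geemen and E. Izadi, \emph{The tangent space to the moduli space of vector bundles on a curve and the singular locus of the theta divisor of the Jacobian}, J. Algebraic Geom. 10 (2001).
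\end{thebibliography}
\end{document}
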